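\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zp}{{\mathbb Z}_{(p)}}
\newcommand{\oB}{{\overline{B}}}
\newcommand{\oH}{{\overline{\mathcal H}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}

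\begin{document}

\title[Integral Chern classes in weight one]{Residues and integral Chern classes of Gau{\ss}-Manin bundles of weight 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a polarized variation of Hodge structures of weight one with arbitrary local monodromies, we express the Chern character of Deligne's extension in the Chow ring in terms of the residues. The formula holds integrally, up to torsion bounded independently of the rank and of the base. For unipotent local monodromies we prove the bound conjectured by Maillot and R\"ossler at all regular primes, $2$ included, and we show that it is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Let $\oB$ be a smooth connected complex variety, not necessarily complete, and let $T=\sum T_j$ be a divisor with normal crossings. Let $\sH$ be a polarized variation of $\Z$-Hodge structures of weight $1$ and rank $2g$ on $B=\oB\setminus T$. Weight $1$ always means of type $(1,0),(0,1)$, so that $\sH$ is the first Gau{\ss}-Manin bundle of a polarized abelian scheme $A\to B$. The local monodromies are quasi-unipotent. We write $\oH$ for Deligne's extension \cite{D} whose residues $\Gamma_j$ along the $T_j$ have their eigenvalues in $[0,1)$. In cohomology, the Chern classes of $\oH$ are determined by the residues (\cite{EV1}, appendix B).

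Less is known in the Chow ring. Van der Geer \cite{vdG} proved that the Chern classes of $\sH$ are torsion on $B$. Esnault and Viehweg (\cite{EV2}, Theorem 1.1) proved that those of $\oH$ are torsion on $\oB$, provided that the local monodromies are unipotent. Without this hypothesis, a covering argument gives the vanishing of the parabolic Chern character of Iyer and Simpson \cite{IS1}, \cite{IS2}. This is a weighted average over different extensions of $\sH$, and it does not give $\ch(\oH)$ itself.

Our first theorem removes the hypothesis on the monodromy, and bounds the torsion uniformly. We write $s_t\in CH^t$ for the Newton class, the sum of the $t$-th powers of the Chern roots. Assume that the $T_j$ are smooth, and let $m\ge1$ be such that the $m$-th powers of the local monodromies are unipotent. For a multi-index $\nu=(\nu_j)$ with support $J$, the trace of $\prod_{j\in J}(m\Gamma_j)^{\nu_j}$ is an integer on each component $Y$ of $T_J=\bigcap_{j\in J}T_j$. We set
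\begin{gather*}
R_t=\sum_{|\nu|=t}\frac{t!}{\nu!}\sum_{Y\subset T_J}
\tr\Big(\prod_{j\in J}(m\Gamma_j)^{\nu_j}\Big|_Y\Big)\cdot[Y]\cdot\prod_{j\in J}T_j^{\nu_j-1}\ \in CH^t(\oB).
\end{gather*}
Formally, $R_t=\tr\big((\sum_j m\Gamma_j\cdot T_j)^t\big)$.

\begin{thm}\label{mainthm}
For all $t,m\ge1$ there is an integer $M(t,m)>0$, depending on nothing else, with the following property. For all $\oB$, $T$, $\sH$ as above, with $\oB$ quasi-projective and the $T_j$ smooth, one has
$$M(t,m)\cdot\big((-m)^t s_t(\oH)-R_t\big)=0\in CH^t(\oB).$$
In particular
$$\ch(\oH)=\tr\exp\Big(-\sum_j\Gamma_j\cdot T_j\Big)\in CH^\bullet(\oB)\otimes\Q.$$
\end{thm}

For $m=1$ one has $R_t=0$, and one may ask for the best bound. Let $B_k$ be the Bernoulli numbers. For $t\geq 2$ even, set
$$N_t=\text{denominator of }\frac{B_t}{2t}=2\prod_{(p-1)\mid t}p^{1+v_p(t)},$$
and set $N_t=2$ for $t$ odd. Maillot and R\"ossler (\cite{MR2}, Conjecture 1.1) conjecture that $N_t$ kills the $t$-th Chern class of the logarithmic Gau{\ss}-Manin bundles of any semistable family. Let $b_t$ be the least common multiple of the numerators of the $B_k/k$, for $k$ even and $2\le k\le t$. Its prime factors are irregular. One has $b_t=1$ for $t\le11$, and $b_{12}=691$.

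\begin{thm}\label{orderthm}
Assume that the local monodromies are unipotent. Let $t\ge2$ be even, let $b=b_{\min(t,2g)}$, and let $\xi\in CH^t(\oB)$ be a polynomial with integer coefficients in the Chern classes of $\oH$. Then
\begin{itemize}
\item[1.] $N_t\cdot\xi=0\in CH^t(\oB)[1/b]$.
\item[2.] ${\rm lcm}(N_t,tb)\cdot\xi=0\in CH^t(\oB)$.
\item[3.] Any integer which kills $c_t(\oH)$ for all such $\oB$, $T$, $\sH$ is a multiple of $N_t$.
\end{itemize}
\end{thm}

The odd Chern classes of $\oH$ vanish in this case, because of the polarization. For $c_2,c_4,c_6,c_8,c_{10}$ the best universal bounds are thus exactly $24$, $240$, $504$, $480$, $264$. The theorem also implies the conjecture of \cite{MR2}, after inverting $b_t$, for all Gau{\ss}-Manin bundles of semistable families of abelian varieties or of surfaces (Corollary \ref{corMR}). We do not know whether $b$ can be removed. So the conjecture remains open in weight one, at the irregular primes.

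The first bounds of this kind are due to Maillot and R\"ossler \cite{MR1}. On a toroidal compactification of the moduli space with an even level structure, they bound the $p$-part of the order of $s_t$, for $p>t$, by the numerator of $(2^t-1)B_t$. For $T=\emptyset$ and $p>2g+\dim B+1$, see \cite{H+} and \cite{Mo}. In the integral cohomology of the open moduli stack, Ekedahl and van der Geer \cite{EvdG} showed that $c_t(\sH)$ has order $N_t$ or $N_t/2$, for $g$ large. In our example for part 3 at the prime $2$, the last factor $2$ is obtained by using the boundary.

Esnault and Viehweg apply Riemann-Roch to the quotient of $A$ by $(-1)$. In \cite{MR1} this is replaced by Thomason's fixed point formula, which is applied there to other automorphisms of finite order as well. We follow this approach. Both articles work on the compactifications of \cite{FC}. To get there one needs a principal polarization and a level structure, hence a covering whose degree grows with $g$. We avoid this. In section 3 we construct directly a model of $A$ on which a given automorphism has no unexpected fixed points. For a given prime $p$, it requires only a covering of degree prime to $p$. The resulting identity in $K$-theory is Theorem \ref{lefschetz}.

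For Theorem \ref{orderthm} we apply this identity to a cyclic permutation of prime order $\ell$, as in Nori's proof of the Adams-Riemann-Roch theorem \cite{No}. It then says that Bott's class $\theta^\ell(\oH)$ is the class of the structure sheaf of the $\ell$-torsion. At the prime $2$ we need a square root of the latter, and the Weil representation provides one. (The $5$-torsion of an abelian scheme is also used in the recent preprint \cite{Top}, on the order of the top Chern class of the Hodge bundle.) For Theorem \ref{mainthm} we apply the identity on the strata of $T$, to the semisimple parts of the local monodromies.

\section{Two numerical computations}

Let $S$ be a smooth connected quasi-projective variety, let $p$ be a prime, and set $K=K_0(S)\otimes\Zp$. This is a $\lambda$-ring, with Adams operations $\psi^a$. We call a prime $\ell\ge5$ \emph{adapted to $p$} if $\ell$ is a primitive root modulo $p^2$, for $p$ odd, and if $\ell\equiv5\bmod 8$, for $p=2$. Then
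\begin{equation}\label{adapted}
v_p(\ell^k-1)=v_p(N_k)\quad\text{for $k$ even.}
\end{equation}
Bott's class $\theta^\ell$ is the multiplicative class with $\theta^\ell(L)=1+L+\dots+L^{\ell-1}$ for a line bundle $L$. Its relation with the Bernoulli numbers is familiar from topology \cite{Ad}, and so is the logarithm used below (see \cite{Re}).

\begin{prop}\label{calcul}
Let $\E$ be a bundle of rank $g$ on $S$, let $H=\E\oplus\E^\vee$, and let $\ell$ be adapted to $p$. Assume that
$$\theta^\ell(H)=w^2\quad\text{for some $w\in K$ of rank $\ell^g$ with }\psi^\ell w=w.$$
Let $t\ge 2$ be even, let $b=b_{\min(t,2g)}$, and let $\xi\in CH^t(S)\otimes\Zp$ be an integral polynomial in the Chern classes of $H$. Then $N_t\xi=0$ if $p\nmid b$, and $tb\,\xi=0$ if $p\mid b$.
\end{prop}

\begin{proof}
On any $\lambda$-ring there is a natural operation $\delta$ with $\psi^p(y)=y^p+p\delta(y)$. For $y\in K$ of rank $1$, the element $\epsilon(y)=\delta(y)/y^p$ has rank $0$, hence is nilpotent. One has $\epsilon(yy')=\epsilon(y)+\epsilon(y')+p\epsilon(y)\epsilon(y')$. Therefore
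$$\Log(y)=\sum_{n\ge1}(-1)^n\frac{p^{n-1}}{n}\epsilon(y)^n\in K$$
turns products into sums. It commutes with pull-backs and with $\psi^\ell$. Formally it is $\frac1p\log(y^p/\psi^py)$.

Let $\rho$ be the multiplicative class given on line bundles by
$$\rho(L)=\frac1\ell\sum_{|j|\le(\ell-1)/2}L^j.$$
Then $\rho(\E)^2=\ell^{-2g}\theta^\ell(H)$. Both $\rho(L)-1$ and $\delta(\rho(L))$ are polynomials in $L+L^{-1}-2$ over $\Zp$ without constant term. So $\Log\rho(L)$ is a power series of the same kind. We truncate it at an order larger than $t$ and than the dimension of the flag bundle of $\E$, and write the result as a finite sum
$$\sum_{a\ge1}m_a(L^a+L^{-a}-2),\qquad m_a\in\Zp.$$
Set $\mu=\sum m_a\psi^a$ and $h=[H]-2g$. By the splitting principle, $\Log\rho(\E)=\mu(h)$. With $\beta=\Log(\ell^{-g}w)$, the assumption gives
\begin{equation}\label{linear}
2(\mu(h)-\beta)=0,\qquad\psi^\ell\beta=\beta.
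\end{equation}
Set $\mu_k=\sum m_aa^k$. We substitute $L=e^x$ and use
$$\log\rho(e^x)=\sum_{k\ge2\text{ even}}(\ell^k-1)\frac{B_k}{k}\frac{x^k}{k!}.$$
This gives
$$\mu_k=(1-p^{k-1})(\ell^k-1)\frac{B_k}{2k}\quad\text{for $k$ even, }2\le k\le t.$$
By (\ref{adapted}), for these $k$ the valuation of $\mu_k$ is that of the numerator of $B_k/k$. In particular $\mu_k$ is a unit if $(p-1)\mid k$.

Let $d=\min(t,2g)$, let $F^\bullet$ be the $\gamma$-filtration of $K$, and set $P=F^1/F^{d+1}$. On $F^k/F^{k+1}$ the operation $\psi^a$ is multiplication by $a^k$, so $\mu$ is multiplication by $\mu_k$. For $1\le j\le d$, the classes $c_j$ and $s_j$ are defined on $P$, with values in $CH^j(S)\otimes\Zp$. They are multiplied by $a^j$ under $\psi^a$, and $s_j$ is linear (see \cite{FL}). Newton's formula
\begin{equation}\label{newton}
jc_j=\sum_{k=1}^j(-1)^{k-1}c_{j-k}s_k
\end{equation}
shows that an integer which kills $s_1,\dots,s_j$ kills $jc_j$. Let $\sigma$ be the ring automorphism of $CH^\bullet(S)\otimes\Zp$ which is multiplication by $\ell^j$ in codimension $j$. If $\sigma$ fixes $c_1(h),\dots,c_d(h)$, then it fixes $\xi$, and $N_t\xi=0$ by (\ref{adapted}).

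Assume first that $p=2$. Then $\mu_k\equiv\mu_2\bmod2$ for all $k\ge1$, so $\mu$ is bijective on $P$. By (\ref{linear}) one has $h=h_0+h'$ in $P$, where $h_0=\mu^{-1}(\beta)$ is fixed by $\psi^\ell$, and $2h'=0$. By (\ref{newton}), $2jc_j(h')=0$. As $v_2(\ell^j-1)=2+v_2(j)$, the automorphism $\sigma$ fixes the Chern classes of $h'$. It fixes those of $h_0$ as well, hence those of $h$.

Assume now that $p$ is odd. The module $P$ is killed by $\prod_{k=1}^d(\psi^\ell-\ell^k)$, and $\ell^k-\ell^{k'}$ is a unit unless $k\equiv k'\bmod(p-1)$. Hence
$$P=\bigoplus_{i\in\Z/(p-1)}P_i,$$
where $P_i$ is stable under all $\psi^a$, and has graded pieces only in degrees $k\equiv i$. Since $\psi^{-1}h=h$, the components of $h$ with $i$ odd vanish. Write $h=h_0+h'$, with $h_0$ the component in $P_0$. By (\ref{linear}), $(\psi^\ell-1)\mu(h)=0$. As $\mu$ is bijective on $P_0$, and $\psi^\ell-1$ is bijective on the other $P_i$, we obtain
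$$\psi^\ell h_0=h_0,\qquad\mu(h')=0.$$
If $p\nmid b$, then $\mu$ is bijective on $P_i$ for all even $i$. So $h'=0$, and we are done.

If $p\mid b$, we use that $\mu_ks_k(h')=0$ for $k$ even, and that $s_k(h')=0$ for $k$ odd. So $bjc_j(h')=0$ for $j\le d$. Moreover $(\ell^j-1)c_j(h_0)=0$ and $v_p(\ell^j-1)\le1+v_p(j)$, so $bjc_j(h_0)=0$. Multiplication by $bj$ in codimension $j$ is a derivation of the Chow ring. It kills the Chern classes of $h_0$ and $h'$ up to codimension $d$, hence it kills $\xi$.
\end{proof}

The second computation will separate the eigenbundles of an automorphism. The use of Dirichlet $L$-values for this purpose is due to Maillot and R\"ossler. For $k\ge1$ set
$$\varphi_k(z)=\Big(z\frac{d}{dz}\Big)^k\log(1-z)\in\Z[z,(1-z)^{-1}].$$

\begin{lem}\label{dirichlet}
Let $n\ge3$ and $\zeta_n=e^{2\pi i/n}$. The linear system
$$x_{-a}=(-1)^kx_a,\qquad\sum_a\varphi_k(\zeta_n^{aj})x_a=0\qquad\big(a,j\in(\Z/n)^\times\big)$$
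has no non-zero complex solution.
\end{lem}

\begin{proof}
The space of solutions is stable under $(\Z/n)^\times$. If it is non-zero, it contains a character $\chi$ with $\chi(-1)=(-1)^k$. The derivative of $\log(1-e^{2\pi ix})$ is $\pi i+\pi\cot\pi x$. The partial fraction expansion of the cotangent gives
$$(2\pi i)^k\sum_a\chi(a)\varphi_k(\zeta_n^a)=2(-1)^{k-1}(k-1)!\,n^kL(k,\chi).$$
For $k=1$ the constant $\pi i$ does not contribute, as $\chi\ne1$. The right hand side is non-zero, by the Euler product for $k\ge2$, and by Dirichlet's theorem for $k=1$.
\end{proof}

\section{The geometry of the fixed points at the boundary}

In this section and the next one, $S=\oB$ is quasi-projective, the $T_j$ are smooth, and the local monodromies are unipotent. The formation of $\oH$ then commutes with pull-backs, duals and tensor products. The Hodge filtration extends to a subbundle $\E\subset\oH$, and the polarization gives $\oH/\E\cong\E^\vee$. We use the following known facts.

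\begin{itemize}
\item[(a)] $A$ extends to a semi-abelian scheme $G\to S$, and the endomorphisms of $A$ extend to $G$ (\cite{FC}, V.6.7 and I.2.7). The bundle of invariant differentials of $G$ is $\E$. This last statement is compatible with isogenies and base change, so it follows from the universal case (\cite{FC}, VI.1.1 and VI.4.2).
\item[(b)] Let $f:X\to S$ be a proper morphism extending $A\to B$, with $X$ smooth and connected. Then the natural isomorphism over $B$ extends to $R^if_*\sO_X\cong\wedge^i(\oH/\E)$. This is \cite{Ko}, Theorem 2.6, applied to a projective compactification. The left hand side does not depend on the smooth model $X$.
\item[(c)] For $n\ge1$ there is a finite covering $\pi:S'\to S$, with $S'$ smooth and of degree dividing a power of $n$, such that $\pi^*T=nT'$ for a normal crossings divisor $T'$ with smooth components (Kawamata's construction, \cite{Ka}, Theorem 17). A local monodromy $\tau$ satisfies $(\tau-1)^2=0$, hence $\tau^n\equiv1\bmod n$. So the pull-back of $A[n]$ extends to a finite \'etale scheme over $S'$.
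\end{itemize}

\begin{thm}\label{model}
Let $C$ be a finite cyclic group of automorphisms of the abelian scheme $A$, and let $\gamma\in C$. Assume that $1-\gamma$ is an isogeny, and that its kernel extends to a finite \'etale scheme $Z\to S$. Then $A\to B$ extends to a proper morphism $f:X\to S$, with $X$ smooth and connected, such that
\begin{itemize}
\item[1.] The action of $C$ extends to $X$.
\item[2.] The fixed scheme of $\gamma$ in $X$ is $Z$.
\item[3.] The conormal bundle of $Z$ is the pull-back of $\E$, compatibly with the action of $C$.
\end{itemize}
\end{thm}

\begin{proof}
Let $n$ be the order of $\gamma$. As $1-\gamma$ is an isogeny, one has $\sum_{i<n}\gamma^i=0$. So $n=\sum_{i<n}(1-\gamma^i)$ is a multiple of $1-\gamma$ in $\Z[\gamma]$. Hence $1-\gamma:G\to G$ is \'etale and surjective. Its kernel $G^\gamma$ is \'etale and separated over $S$, and agrees with $Z$ over $B$. By Zariski's main theorem it is an open subgroup scheme of $Z$.

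We push out the extension $0\to G^\gamma\to G\to G\to0$ along $G^\gamma\subset Z$, and obtain
$$0\longrightarrow Z\longrightarrow\sG\xrightarrow{\ q\ }G\longrightarrow0.$$
As a $Z$-torsor over $G$, the sheaf $\sG$ is a scheme, finite and \'etale over $G$. It carries an action of $C$, for which $q$ is equivariant. Over $B$ it is $A$, and there $q=1-\gamma$. The endomorphism $1-\gamma$ of $\sG$ is $q$, followed by the injection $G\to\sG$. So the fixed scheme of $\gamma$ in $\sG$ is $Z$. Since $q$ is \'etale, the conormal bundle of $Z$ is the pull-back of $\E$.

Choose a compactification $\overline\sG$ of $\sG$ over $S$. Embed $\sG$ in the fibre product of $|C|$ copies of $\overline\sG$ by $y\mapsto(cy)_{c\in C}$. Let $X$ be an equivariant resolution of the closure, which is an isomorphism over $\sG$. It remains to show that every closed point $x\in X$ fixed by $\gamma$ lies in $\sG$.

Choose local parameters $x_i$ at $x$ with $\gamma^*x_i=\zeta_n^{a_i}x_i$ and $a_i>0$. Let $R=\C[[z]]$ and $F=\C((z))$, and let $\sigma$ be the automorphism $z\mapsto\zeta_nz$. For general constants $c_i$, the arc
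$$\alpha:{\rm Spec}\,R\to X,\qquad\alpha^*x_i=c_iz^{a_i},$$
sends the generic point to $A$. Indeed, it suffices that the lowest weighted homogeneous part of an equation of $f^{-1}(T)$ does not vanish at $(c_i)$. The morphism $f\circ\alpha$ is $\sigma$-invariant, so it factors through $\C[[z^n]]$. Thus $A$ becomes an abelian variety with semistable reduction over $F_0=\C((z^n))$, and $\alpha$ defines a point
$$u\in A(F)\quad\text{with}\quad\gamma(u)=\sigma(u).$$

We claim that $\sigma(u)-u\in G(R)$. The group $G(R)$ is divisible. It has finite index in $A(F)$, because $G_R$ is the identity component of the N\'eron model. So $u=v+e$, with $v\in G(R)$ and $e$ a torsion point, and we have to consider $\sigma(e)-e$. Lift $e$ to an element $\tilde e$ of the full Tate module, and $\sigma$ to an element $\tilde\sigma$ of ${\rm Gal}(\overline F/F_0)$. By semistability, $(\tilde\sigma-1)\tilde e$ is Galois invariant (\cite{SGA7}, IX.3.5). Hence $\sigma(e)-e$ is divisible by every positive integer in $A(F_0)$. So it lies in the subgroup of finite index $G(R)$, as claimed.

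Thus $q(u)=u-\gamma(u)$ lies in $G(R)$. As $q$ is finite, $u$ lies in $\sG(R)$. As $X$ is separated, $x$ lies in $\sG$.
\end{proof}

\section{A Lefschetz formula for Deligne's extension}

An automorphism $\gamma$ of $A$ of finite order acts on $\oH$ by pull-back. For a bundle $V$ on $S$ with an action of $\gamma$, we write $V_\zeta$ for the eigenbundles, and we set $\lambda_z(V)=\sum_iz^i[\wedge^iV]$. For $Z$ finite and \'etale over $S$, we regard $\sO_Z$ as a bundle on $S$.

\begin{thm}\label{lefschetz}
Let $\gamma$ be an automorphism of $A$ of order $n=p^rn'$, with $p\nmid n'$, and let $\gamma'=\gamma^{p^r}$. Assume that $1-\gamma'$ is an isogeny, whose kernel extends to a finite \'etale scheme $Z\to S$. Then
$$\prod_\zeta\lambda_{-\zeta}(\oH_\zeta)=\sum_\zeta\zeta\cdot[(\sO_Z)_\zeta]\ \in K_0(S)\otimes\Zp[\zeta_n].$$
\end{thm}

\begin{proof}
Let $f:X\to S$ be the model of Theorem \ref{model} for $\gamma'\in C=\langle\gamma\rangle$, and let $\sN$ be the conormal bundle of $Z$. It suffices to prove the formula after localizing at a maximal ideal of $\Zp[\zeta_n]$. The inverse image of this ideal under the trace of $\gamma$ is a prime $\mathfrak p$ of the representation ring of $C$, whose support is $\langle\gamma'\rangle$. Thomason's formula (\cite{Th}, Th\'eor\`eme 3.5) says that, in $C$-equivariant $K$-theory localized at $\mathfrak p$, the class $\lambda_{-1}(\sN)$ is invertible and
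$$Rf_*\sO_X=(f|_Z)_*\big(\lambda_{-1}(\sN)^{-1}\big).$$
The isomorphisms in (b) are equivariant, since they are so over $B$. Hence the left hand side is $\lambda_{-1}(\oH/\E)$. By the projection formula, the right hand side is $[\sO_Z]\cdot\lambda_{-1}(\E)^{-1}$. So $\lambda_{-1}(\oH)=[\sO_Z]$, and we take the trace of $\gamma$.
\end{proof}

The bundles on the right hand side have finite monodromy.

\begin{lem}\label{finite}
Let $V$ be the bundle on $S$ given by a representation of a finite quotient of $\pi_1(S)$, whose character has values in $\Q(\zeta_n)$. On a finite \'etale covering of degree prime to $p$, one has $\psi^a[V]=[V]$ for all integers $a$ prime to $p$ with $a\equiv1\bmod p^{v_p(n)}$.
\end{lem}

\begin{proof}
We pass to the covering given by a Sylow $p$-subgroup. On characters of a $p$-group, $\psi^a$ is the Galois automorphism $\zeta\mapsto\zeta^a$ of the field of $p$-power roots of unity. It fixes the intersection of this field with $\Q(\zeta_n)$.
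\end{proof}

\begin{prop}\label{eigen}
For $k,m\ge1$ there is an integer $M'(k,m)>0$, depending on nothing else, such that
$$M'(k,m)\cdot s_k(\oH_\zeta)=0\in CH^k(S)$$
for every automorphism $\gamma$ of $A$ with $\gamma^m=1$ and every $\zeta$.
\end{prop}

\begin{proof}
Passing to a subvariation, we may assume that all eigenvalues of $\gamma$ are primitive $d$-th roots of unity, for some $d\mid m$. Fix two odd primes not dividing $m$. It suffices to find a bound in $CH^k(S)[1/\ell]$ when $\ell$ is either of them. We replace $\sH$ by $\sH\otimes_\Z\Z[\zeta_\ell]$ and $\gamma$ by $\gamma\otimes\zeta_\ell$. This only repeats the eigenbundles. The eigenvalues are now the primitive $n$-th roots of unity, with $n=d\ell$. Set
$$x_a=s_k(\oH_{\zeta_n^a}),\qquad a\in(\Z/n)^\times.$$
A $\gamma$-invariant polarization shows that $x_{-a}=(-1)^kx_a$.

Let $p\ne\ell$ be a prime, and let $\Lambda=\Zp[\zeta_n]$. To prove identities in $CH^\bullet(S)\otimes\Lambda$, we may pass to finite coverings of degree prime to $p$. In the notation of Theorem \ref{lefschetz} one has $\ell\mid n'$. So $1-\gamma'$ is an isogeny, and its kernel lies in $A[n']$. By (c) we may assume that the theorem applies. Let $u$ be the common value of the two sides of its formula.

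One of the numbers $1+n$ and $1+2n$ is prime to $p$. Lemma \ref{finite}, applied to the $(\sO_Z)_\zeta$, shows that $s_1(u),\dots,s_k(u)$ are killed by
$$W=\prod_{j=1}^k\big((1+n)^j-1\big)\big((1+2n)^j-1\big).$$
The map
\begin{equation}\label{total}
y\mapsto s(y)=\sum_{j\ge0}s_j(y)\frac{z^j}{j!},\qquad s_0=\text{rank},
\end{equation}
is a ring homomorphism to the ring of divided power series in $z$ over $CH^\bullet(S)\otimes\Lambda$. The $1-\zeta_n^a$ are units in $\Lambda$, so $s(u)$ is invertible. For a line bundle $L$ one has $s(1-\zeta L)=1-\zeta e^{c_1(L)z}$. By the splitting principle, the coefficient of $z^{k-1}/(k-1)!$ in the logarithmic derivative $s(u)'/s(u)$ is therefore $\sum_a\varphi_k(\zeta_n^a)x_a$. This coefficient lies in the ideal generated by $s_1(u),\dots,s_k(u)$. Applying the automorphisms of $\Lambda$, we obtain
$$W\cdot\sum_a\varphi_k(\zeta_n^{aj})x_a=0\in CH^k(S)\otimes\Lambda\qquad\text{for }j\in(\Z/n)^\times.$$
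By Lemma \ref{dirichlet}, there is an integer $W'>0$ such that $W'$ times each coordinate is a $\Z[\zeta_n]$-linear combination of the equations of that lemma. Hence $WW'x_a=0$ in $CH^k(S)\otimes\Zp$. The integers $W$ and $W'$ depend only on $k$ and $n$, and $p\ne\ell$ was arbitrary.
\end{proof}

\section{The order of the Chern classes for unipotent monodromies}

\begin{proof}[Proof of Theorem \ref{orderthm}, 1. and 2.]
We fix a prime $p$. By the projection formula, we may replace $\oB$ by any smooth variety which is proper and generically finite over it, of degree prime to $p$. By Chow's lemma and resolution of singularities, we may thus assume that we are in the situation of section 3. Choose a prime $\ell$ adapted to $p$ which does not divide the degree of the polarization. By (c) we may assume that $A[\ell]$ extends to a finite \'etale scheme $Z$ over $S=\oB$.

Let $\gamma$ act by cyclic permutation on the kernel of the sum $A^\ell\to A$. Its fixed scheme is $A[\ell]$. Its eigenvalues on the first Gau{\ss}-Manin bundle are the primitive $\ell$-th roots of unity, and each eigenbundle is $\sH$. The product of the $1-\zeta L$ over these roots is $\theta^\ell(L)$. So Theorem \ref{lefschetz} reads
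\begin{equation}\label{bott}
\theta^\ell(\oH)=[\sO_Z]\in K_0(S)\otimes\Zp.
\end{equation}

The monodromy of $Z$ lies in ${\rm Sp}_{2g}(\F_\ell)$, and $\sO_Z$ is given by the permutation representation on $\F_\ell^{2g}$. The latter is $\omega\otimes\omega^\vee$, where $\omega$ is a Weil representation. It has dimension $\ell^g$, and its character has values in $\Q(\zeta_\ell)$ (see \cite{Ge}). Let $w\in K_0(S)$ be the class defined by $\omega$. By Lemma \ref{finite} we may assume that $\psi^{-1}w=\psi^\ell w=w$. Then (\ref{bott}) becomes
$$\theta^\ell(\E\oplus\E^\vee)=w^2.$$
By Proposition \ref{calcul}, the image of $\xi$ in $CH^t(S)\otimes\Zp$ is killed by $N_t$ if $p\nmid b$, and by $tb$ if $p\mid b$. As $p$ is arbitrary, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orderthm}, 3.]
For each prime $p\mid N_t$ we give an example with $2g=t$, in which the order of $c_t(\oH)$ is divisible by the $p$-part of $N_t$. The bases are quasi-projective.

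For $p$ odd we use a finite group, as in \cite{EvdG}. Let $q=p^{1+v_p(t)}$. The rank of $\Z[\zeta_q]$ divides $t$. So there is a polarized abelian variety of dimension $t/2$ on which $\Z/q$ acts with only primitive $q$-th roots of unity as eigenvalues. It defines an abelian scheme over $\oB=B=(\A^{t+1}\setminus0)/(\Z/q)$. One has $CH^t(B)=(\Z/q)\cdot x^t$, where $x$ is the class of a faithful character. The class $c_t(\sH)$ is $x^t$ times a unit.

For $p=2$ we let $\Gamma=\G_m^g\rtimes\mathfrak S_g$ act on $(\A^2)^g$, each factor $\G_m$ having weights $(4,6)$. Over $U=(\A^2\setminus0)^g$, consider the product of the curves
$$y^2=x^3+a_ix+a'_i,\qquad i=1,\dots,g.$$
This family is $\Gamma$-equivariant. It degenerates along a normal crossings divisor, with unipotent local monodromies. Let $\oB=(U\times U')/\Gamma$, where $U'$ is an open subset of a representation on which $\Gamma$ acts freely, with complement of codimension $>t$, as in \cite{EG}. Then $CH^t(\oB)$ is the quotient of $CH^t(B\Gamma)$ by the classes of the equivariant cycles supported on $(\A^2)^g\setminus U$.

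Write $CH^\bullet(B\G_m^g)=\Z[x_1,\dots,x_g]$, and let $\phi:CH^t(B\Gamma)\to\Z$ be the coefficient of $x_1^2\cdots x_g^2$ in the restriction to the torus. The bundle $\E$ is spanned by the forms $dx/y$, so it comes from a representation of $\Gamma$ with weights $x_1,\dots,x_g$, up to sign. Hence $c_t(\oH)=c_t(\E\oplus\E^\vee)$ comes from a class with $\phi=\pm1$.

For $1\le i\le g$, let $L_i\subset(\A^2)^g$ be the subspace on which the first $i$ pairs of coordinates vanish, and let $\Gamma_i$ be its stabilizer. We stratify the complement of $U$ by the number of vanishing pairs. The localization sequence shows that its equivariant Chow group is generated by the images of those of the $\Gamma\times^{\Gamma_i}L_i$. Restricted to the torus, such a class is a sum of $\binom gi$ conjugates of a polynomial divisible by $24^ix_1^2\cdots x_i^2$. So its value under $\phi$ is divisible by $\binom gi24^i$. One has
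$$v_2\Big(\binom gi24^i\Big)\ge v_2(g)-v_2(i)+3i\ge v_2(g)+3=v_2(N_t).$$
Thus $\phi$ induces a homomorphism $CH^t(\oB)\to\Z/2^{v_2(N_t)}$, which sends $c_t(\oH)$ to a generator.
\end{proof}

\begin{remark}
The introduction of \cite{MR2} deduces from \cite{MR1} smaller bounds in weight one, such as $8c_2=0$. The example for $p=3$ shows that these need a level structure.
\end{remark}

\begin{cor}\label{corMR}
Let $f:X\to\oB$ be a projective morphism of smooth quasi-projective complex varieties, which is semistable in the sense of \cite{MR2}. Set $\oH^i=R^if_*\Omega^\bullet_{X/\oB}(\log)$. Then
$$N_t\cdot c_t(\oH^i)=0\in CH^t(\oB)[1/b_t]$$
in each of the following cases:
\begin{itemize}
\item[1.] $i=1$.
\item[2.] The smooth fibres are abelian varieties. If their dimension is at most $5$, there is no need to invert $b_t$.
\item[3.] The fibres are surfaces, and the boundary divisors of $X$ and $\oB$ have smooth components.
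\end{itemize}
\end{cor}

\begin{proof}
The $\oH^i$ are the Deligne extensions with nilpotent residues. In case 2 one has $\oH^i=\wedge^i\oH^1$. So the first two cases are contained in Theorem \ref{orderthm}.

In case 3, let $p\nmid b_t$. Consider the classes $y\in K_0(\oB)$ with $N_jc_j(y)=0$ in $CH^j(\oB)\otimes\Zp$ for $1\le j\le t$. This condition says that $a^jc_j(y)=c_j(y)$ for all $a$ prime to $p$. So these classes form a group, which is stable under duality. By \cite{MR2}, Th\'eor\`eme 1.2, (d) and (e), it contains $\sum_i(-1)^i[\oH^i]$ and $[\oH^0]$. By case 1 it contains $[\oH^1]$. By duality it contains $[\oH^3]$ and $[\oH^4]$, hence also $[\oH^2]$.
\end{proof}

\section{The residue formula for arbitrary monodromies}

We now assume the hypotheses of Theorem \ref{mainthm}. Let $\pi:\sX\to\oB$ be the stack of $m$-th roots of the divisors $T_j$ (see \cite{Ca}). It is a smooth quotient stack, $\pi$ is flat, and $\pi^*T_j=mT'_j$. If $z_j$ is a local equation of $T_j$, a chart is given by $w_j^m=z_j$, with one copy of $\Z/m$ acting on each $w_j$. Chow groups of $\sX$ are taken in the sense of \cite{EG}.

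\begin{lem}\label{root}
The kernel of $\pi^*:CH^t(\oB)\to CH^t(\sX)$ is killed by $m^{t(t+1)}$.
\end{lem}

\begin{proof}
We may remove from $\oB$ closed subsets of codimension $>t$. So we assume that no $t+1$ of the $T_j$ meet. Blowing up the strata of $T$ in the order of increasing dimension, we obtain $B_1\to\oB$. The inverse image of $T$ is a union of smooth divisors $D_1,\dots,D_t$, where $D_c$ is the disjoint union of the components coming from the strata of codimension $c$.

For each $c$, choose a line bundle $L_c$ such that $L_c^m(-D_c)$ is very ample. Choose general sections of $L_c^m$ with divisors $D_c+H_{c,k}$, for $k=0,\dots,t$. After removing its image from $\oB$, we may assume that $\bigcap_kH_{c,k}$ is empty. Let $B_2$ be a resolution of the normalization of $B_1$ in the field generated by the $m$-th roots of all these sections. Its degree over $\oB$ divides $m^{t(t+1)}$.

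The pull-back of $D_c+H_{c,k}$ to $B_2$ is divisible by $m$, and no prime divisor of $B_2$ maps into all the $H_{c,k}$. Hence the pull-back of $D_c$ is divisible by $m$. The same then holds for each component of $D_c$, and so for each $T_j$. Thus $B_2\to\oB$ factors through $\sX$, and we apply the projection formula.
\end{proof}

On $\sX$ the local monodromies are unipotent. Let $\oH'$ be the extension of $\sH$ to $\sX$ with nilpotent residues. Locally for the analytic topology, $\oH$ is a direct sum of free modules $V_\alpha$, with connection
$$d+\sum_j(\alpha_j+\Theta_j)\frac{dz_j}{z_j}.$$
Here $\alpha=(\alpha_j)$ runs through the joint eigenvalues of the residues, and the $\Theta_j$ are constant commuting nilpotent matrices. Therefore, locally,
\begin{equation}\label{local}
\oH'=\bigoplus_\alpha V'_\alpha,\qquad\pi^*\oH=\bigoplus_\alpha V'_\alpha\Big(-\sum_jm\alpha_jT'_j\Big).
\end{equation}
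Let $Y$ be a component of $T'_J=\bigcap_{j\in J}T'_j$, where $J=\emptyset$ is allowed. In the charts, the group $(\Z/m)^J$ fixes $Y$ pointwise, so it acts on $\oH'|_Y$. Its character on $V'_\alpha|_Y$ is that of $\prod_{j\in J}w_j^{-m\alpha_j}$. Since $0\le m\alpha_j<m$, this character determines $(\alpha_j)_{j\in J}$. We obtain a global decomposition into isotypic parts
$$\oH'|_Y=\bigoplus_{\alpha\in[0,1)^J}V_{Y,\alpha}.$$
The rank of $V_{Y,\alpha}$ is the multiplicity of $\alpha$ as a joint eigenvalue of the $\Gamma_j$, $j\in J$, on $\pi(Y)$.

To compute with cycles, we replace $\sX$ by a smooth quasi-projective variety which is open in a vector bundle over $\sX$, with complement of codimension $>t$. This does not change $CH^t$. We pull back all the sheaves and automorphisms above, and keep the notation.

\begin{claim}\label{strata}
For $k\ge1$, one has $2M'(k,m)\cdot s_k(V_{Y,\alpha})=0\in CH^k(Y)$.
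\end{claim}

\begin{proof}
Let $\Theta$ be the sum of the residues of $\oH'$ along the $T'_j$, $j\in J$. It has constant rank on $Y$, and its weight filtration is
$${\rm Im}\,\Theta\subset{\rm Ker}\,\Theta\subset\oH'|_Y.$$
Let $Y^\circ$ be the complement in $Y$ of the $T'_j$ with $j\notin J$. By \cite{Sch}, Theorem 6.16, and \cite{CK}, Theorem 3.3, the residues along the $T'_j$, $j\in J$, act by zero on the graded pieces, and these define polarized variations of $\Z$-Hodge structures on $Y^\circ$. The middle one has weight $1$, and the others have types $(0,0)$ and $(1,1)$. The graded pieces carry logarithmic connections on $Y$ with nilpotent residues, so they are the Deligne extensions of these variations.

In the charts, $(\Z/m)^J$ preserves the lattice and the Hodge filtration. So it acts by automorphisms on the three variations. The isotypic part for a character $\chi$ is an eigenbundle for the cyclic group $(\Z/m)^J/{\rm Ker}\,\chi$, acting on the invariants of ${\rm Ker}\,\chi$. Thus Proposition \ref{eigen} applies to the middle piece. It applies to the other two after a Tate twist and a tensor product with $H^1$ of a fixed elliptic curve. This doubles the Newton classes.
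\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}.]
We compare $\pi^*\oH$ with $\oH'$ by a resolution of the kind used in \cite{IS2}. Let $F_j\subset\oH'$ be the sheaf of those sections which lie in $\pi^*\oH$ at the generic points of $T'_j$. In the notation of (\ref{local}), $F_j=\bigoplus_\alpha V'_\alpha(-m\alpha_jT'_j)$. Set $Q_J=\oH'/\sum_{j\in J}F_j$. The sequence
$$0\to\pi^*\oH\to Q_\emptyset\to\bigoplus_{|J|=1}Q_J\to\bigoplus_{|J|=2}Q_J\to\cdots$$
is exact. Indeed, the complex of the $Q_J$ is locally a direct sum of tensor products of the complexes $\sO\to\sO/(w_j^{m\alpha_j})$.

We filter $Q_J$ by the powers of the ideal of $T'_J$. Along a component $i_Y:Y\to\sX$ of $T'_J$, the associated graded sheaf is a quotient of $\bigoplus_k\oH'(-\sum_jk_jT'_j)|_Y$, with $k\in\Z_{\ge0}^J$. By (\ref{local}), it is the sum of the $V_{Y,\alpha}(-\sum_jk_jT'_j)$ with $0\le k_j<m\alpha_j$ for all $j\in J$. Hence
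$$[\pi^*\oH]=\sum_{J,Y,\alpha}(-1)^{|J|}\sum_{0\le k_j<m\alpha_j}i_{Y*}\Big[V_{Y,\alpha}\Big(-\sum_{j\in J}k_jT'_j\Big)\Big].$$
We apply the homomorphism $s$ of (\ref{total}), now with integer coefficients. The Riemann-Roch theorem without denominators (\cite{Fu}, Theorem 15.3) gives
$$s(i_{Y*}y)=i_{Y*}\Big(s(y)\cdot\prod_{j\in J}\frac{1-e^{-T'_jz}}{T'_j}\Big),$$
where the factors are divided power series with integral coefficients. Summing over $k$, we find
$$s(\pi^*\oH)=\sum_{J,Y,\alpha}i_{Y*}\Big(s(V_{Y,\alpha})\cdot\prod_{j\in J}\frac{e^{-m\alpha_jT'_jz}-1}{T'_j}\Big).$$

We take the coefficient of $z^t/t!$. By Claim \ref{strata}, up to a class killed by $M''=2\prod_{k\le t}M'(k,m)$, we may replace each $s(V_{Y,\alpha})$ by the rank of $V_{Y,\alpha}$. The coefficient then becomes
$$(-1)^t\sum_{|\nu|=t}\frac{t!}{\nu!}\sum_{Y\subset T'_J}\tr\Big(\prod_{j\in J}(m\Gamma_j)^{\nu_j}\Big|_{\pi(Y)}\Big)\cdot[Y]\cdot\prod_{j\in J}(T'_j)^{\nu_j-1},$$
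where $J$ is the support of $\nu$. One has $\pi^*T_j=mT'_j$, and the pull-back of a component of $T_J$ is $m^{|J|}$ times the sum of the components of $T'_J$ above it. So $(-m)^t$ times the last expression is $\pi^*R_t$. We have shown that
$$M''\cdot\pi^*\big((-m)^ts_t(\oH)-R_t\big)=0.$$
By Lemma \ref{root}, the theorem holds with $M(t,m)=m^{t(t+1)}M''$.
\end{proof}

\end{document}
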